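\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Negative moments of Steinhaus sums: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sharp bound of Rapaport, Tkocz and Wu on negative moments of Steinhaus sums. The Bessel integral inequality behind it is obtained by integrating one pointwise estimate, and the case of a dominant coefficient by conditioning. The proof needs no numerical integration and no induction, and it identifies the equality case.
\end{abstract}

\maketitle

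\section{Introduction and the main result}

\begin{center}
\begin{tikzpicture}[scale=1.2,>=stealth]
\draw[gray!50,dashed] (0,0) circle (1);
\draw[gray!50,dashed] (20:1) circle (1);
\draw[->,thick] (0,0) -- (20:1);
\draw[->,thick] (20:1) -- ++(170:1);
\fill (0,0) circle (1pt) node[below] {$0$};
\end{tikzpicture}
\end{center}

A walker in the plane takes steps of given lengths, each in a fresh random direction. If the mean square displacement is fixed, which lengths tend to leave the walker \emph{closest} to the starting point? When closeness is measured by negative moments, the answer is two equal steps.

To make this precise, let $\xi,\xi_1,\xi_2,\dots$ be independent Steinhaus random variables, each uniformly distributed on $\{z\in\C:|z|=1\}$. A \emph{Steinhaus sum} is
\[
S=\sum_{j=1}^n a_j\xi_j,\qquad n\geq 1,\quad a_1,\dots,a_n>0.
\]
By rotational invariance, complex coefficients give no further distributions. Write $\|S\|_p=(\E|S|^p)^{1/p}$, so that $\|S\|_2^2=\sum a_j^2$. Let $A_p$ be the largest constant for which the Khinchin-type inequality
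\[
\|S\|_p\geq A_p\|S\|_2
\]
holds for all Steinhaus sums.

For positive $p$, the best constants in this inequality and its reverse come from the work of Sawa \cite{Saw}, K\"onig and Kwapie\'n \cite{KK}, Baernstein and Culverhouse \cite{BC}, and K\"onig \cite{Ko} (with a correction in \cite{RTW}). For $-1<p<0$, results of Gorin and Favorov \cite{GF} give $A_p>0$, and Rapaport, Tkocz and Wu \cite{RTW} found the exact value.

The only proof of their theorem that we know is the original one, which relies on numerical integration of a Bessel function and on an induction over $n$. Tang and Tkocz \cite{TT} recently found short Fourier-free proofs of the related inequalities of Szarek and Ball. The sharp Khinchin inequalities they announce as extensions concern spheres in $\R^d$ with $d\geq5$, rather than the circle. Here we give a short proof of the theorem of \cite{RTW}, together with its equality case.

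\begin{theorem}\label{thm:main}
For $-1<p<0$, we have $A_p=\|(\xi_1+\xi_2)/\sqrt2\|_p$. Moreover, $\|S\|_p=A_p\|S\|_2$ if and only if $n=2$ and $a_1=a_2$.
\end{theorem}

Section \ref{sec:proof} contains the whole proof. Section \ref{sec:comment} compares it with the original and says which ideas are borrowed.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Overview}
Fix $q=-p/2\in(0,\frac12)$ and normalise so that $\sum a_j^2=1$. Since $|1+e^{i\theta}|=2|\cos(\theta/2)|$, the beta integral and the duplication formula give
\begin{equation}\label{eq:M}
M:=\E|1+\xi|^{-2q}
=4^{-q}\frac{\Gamma(\frac12-q)}{\sqrt\pi\,\Gamma(1-q)}
=\frac{\Gamma(1-2q)}{\Gamma(1-q)^2}.
\end{equation}
As $|\xi_1+\xi_2|$ has the law of $|1+\xi|$, we have $\E|(\xi_1+\xi_2)/\sqrt2|^{-2q}=2^qM$. We must therefore show that
\begin{equation}\label{eq:goal}
\E|S|^{-2q}\leq 2^qM,
\end{equation}
with strict inequality unless $n=2$ and $a_1=a_2$. We use the dichotomy of Haagerup \cite{Haa} and Ball \cite{Ball}.

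\emph{Step I: All $a_j^2\leq\frac12$.} The Fourier transform and the AM--GM inequality reduce \eqref{eq:goal} to an integral inequality for the Bessel function $J_0$, as in \cite{RTW}. The main novelty is the proof of that inequality.

\emph{Step II: Some $a_j^2>\frac12$.} We condition on all the other summands.

\subsection{Specifics of Step I}
Identify $\C$ with $\R^2$. The characteristic function of $\xi$ is
\[
\E e^{i\langle y,\xi\rangle}=J_0(|y|)=\sum_{k=0}^\infty\frac{(-|y|^2/4)^k}{(k!)^2}.
\]
Put
\[
f(v)=J_0\big(\sqrt{2v}\big)^2,\qquad
I(h)=\frac1{\Gamma(q)}\int_0^\infty h(v)\,v^{q-1}\,\dd v,\qquad
r_j=\frac1{2a_j^2}.
\]
For $h\geq0$ and $c>0$,
\begin{equation}\label{eq:I}
I\big(h(cv)\big)=c^{-q}I(h),\qquad I(e^{-cv})=c^{-q},\qquad I(v^2e^{-v})=q(q+1).
\end{equation}

Let $Z$ be independent of $S$, with density $\pi^{-1}e^{-|z|^2}$ on $\C$. Then $\E e^{i\langle y,Z\rangle}=e^{-|y|^2/4}$ and $\E|Z|^{-2q}=\Gamma(1-q)$. For $v>0$,
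\begin{align*}
\E e^{-v|S|^2}=\E e^{2i\sqrt v\langle Z,S\rangle}
&=\E\prod_{j=1}^nJ_0\big(2a_j\sqrt v\,|Z|\big)\\
&\leq\E\prod_{j=1}^n f\big(v|Z|^2/r_j\big)^{1/2}
\leq\sum_{j=1}^na_j^2\,\E f\big(v|Z|^2/r_j\big)^{r_j}.
\end{align*}
The last step is the AM--GM inequality with weights $a_j^2$, since $a_j^2r_j=\frac12$. We apply $I$ to the two ends, both nonnegative. Tonelli's theorem and \eqref{eq:I} give
\begin{equation}\label{eq:fourier}
\E|S|^{-2q}\leq\Gamma(1-q)\sum_{j=1}^na_j^2\,r_j^q\,I(f^{r_j}).
\end{equation}
If $n=2$ and $a_1=a_2$, then $r_1=r_2=1$ and the product of Bessel functions is a square, so every step is an equality. Thus $2^qM=\Gamma(1-q)I(f)$, and by \eqref{eq:M},
\begin{equation}\label{eq:D}
D:=I(f)=\frac{2^q\,\Gamma(1-2q)}{\Gamma(1-q)^3}.
\end{equation}

The integral inequality we need is the following. It is proved in Section \ref{sec:tech}.

\begin{lemma}\label{lm:integral}
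For every $r>1$, we have $I(f^r)<r^{-q}D$.
\end{lemma}

If all $a_j^2\leq\frac12$, then all $r_j\geq1$, and the right side of \eqref{eq:fourier} is at most $\Gamma(1-q)D=2^qM$. It is strictly smaller unless all $r_j=1$. This completes Step I.

\begin{corollary}\label{cor:small}
If $\max_j a_j^2\leq\frac12$, then \eqref{eq:goal} holds, and it is strict unless $n=2$ and $a_1=a_2$.
\end{corollary}

\subsection{Conditioning}
Let $m(\rho)=\E|1+\rho\xi|^{-2q}$ for $0\leq\rho\leq1$. When $\rho<1$, Parseval's identity for the binomial series of $(1+\rho\xi)^{-q}$ reads
\[
m(\rho)=\sum_{k=0}^\infty\binom{-q}{k}^2\rho^{2k},
\]
so $m$ is nondecreasing on $[0,1)$. Also $|1+\rho\xi|^2=(1-\rho)^2+\rho|1+\xi|^2$, so $m(\rho)\leq\rho^{-q}M$. Letting $\rho\uparrow1$, we see that $m\leq M$ on $[0,1]$.

For $z\in\C$ and $a>0$, the law of $|z+a\xi|$ is that of $b|1+\rho\xi|$, where $b=\max\{|z|,a\}$ and $\rho=\min\{|z|,a\}/b$. Hence
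\[
\E|z+a\xi|^{-2q}=b^{-2q}m(\rho)\leq a^{-2q}M.
\]
Conditioning on $z=S-a_j\xi_j$, we obtain
\begin{equation}\label{eq:large}
\E|S|^{-2q}\leq a_j^{-2q}M\qquad\text{for every }j.
\end{equation}
If some $a_j^2>\frac12$, the right side is less than $2^qM$. This completes Step II. Together with Corollary \ref{cor:small}, it proves Theorem \ref{thm:main}.

\subsection{The technical part: Proof of Lemma \ref{lm:integral}}\label{sec:tech}
We use one fact about $f$ and one about $D$.

\begin{lemma}\label{lm:f}
For every $v\geq0$, we have $f(v)\leq\max\{e^{-v},e^{-3/2}\}$.
\end{lemma}

\begin{lemma}\label{lm:D}
We have $(\frac32-q)(D-1)>\frac16q(q+1)$. In particular, $D>1$.
\end{lemma}

Lemma \ref{lm:f} says nothing about the decay of $f$, and we shall not need it to. We subtract from $f^r$ a multiple of $f$ large enough to make the entire tail nonpositive. The integral of what we subtract is known exactly from \eqref{eq:D}.

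\begin{proof}[Proof of Lemma \ref{lm:integral}]
Let $\lambda=e^{-3(r-1)/2}$. We claim that for all $v\geq0$,
\begin{equation}\label{eq:key}
f(v)^r-\lambda f(v)\ \leq\ e^{-rv}-\lambda e^{-v}+\frac{\lambda(r-1)}6\,v^2e^{-v}.
\end{equation}
If $v\leq\frac32$, then $f(v)\leq e^{-v}$ by Lemma \ref{lm:f}, and $e^{-(r-1)v}\geq\lambda$. Therefore
\[
f(v)\big(f(v)^{r-1}-\lambda\big)\leq f(v)\big(e^{-(r-1)v}-\lambda\big)\leq e^{-rv}-\lambda e^{-v}.
\]
If $v\geq\frac32$, then $f(v)^{r-1}\leq\lambda$ by Lemma \ref{lm:f}, so the left side of \eqref{eq:key} is nonpositive. The right side is nonnegative, because $1-e^{-x}\leq x$ and $v-\frac32\leq\frac16v^2$ give
\[
\lambda e^{-v}-e^{-rv}=\lambda e^{-v}\big(1-e^{-(r-1)(v-3/2)}\big)\leq\frac{\lambda(r-1)}6\,v^2e^{-v}.
\]
This proves the claim.

Applying $I$ to \eqref{eq:key}, using \eqref{eq:I} and rearranging, we get
\[
r^{-q}D-I(f^r)\geq(r^{-q}-\lambda)(D-1)-\lambda(r-1)\frac{q(q+1)}6.
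\]
Two uses of $e^x\geq1+x$ show that
\[
r^{-q}\geq e^{-q(r-1)}=\lambda e^{(3/2-q)(r-1)}\geq\lambda+\lambda(r-1)\big(\tfrac32-q\big).
\]
Hence, by Lemma \ref{lm:D},
\[
r^{-q}D-I(f^r)\geq\lambda(r-1)\Big[\big(\tfrac32-q\big)(D-1)-\tfrac16q(q+1)\Big]>0.\qedhere
\]
\end{proof}

We finish with the two auxiliary facts.

\begin{proof}[Proof of Lemma \ref{lm:f}]
Let $\phi(u)=\sum_{k\geq0}(-u)^k/(k!)^2$, so that $f(2u)=\phi(u)^2$. We must show that $\phi(u)^2\leq\max\{e^{-2u},e^{-3/2}\}$. Note that $\frac29<e^{-3/2}$, since $e^3<\frac{81}4$.

For $0\leq u\leq2$, the terms of this alternating series decrease in modulus from $k=1$ on. Thus
\[
-\frac29\leq\Big(1-\frac u2\Big)^2-\frac{u^3}{36}\leq\phi(u)\leq\Big(1-\frac u2\Big)^2\leq e^{-u},
\]
which settles this range and also gives $|\phi(2)|\leq\frac29$. Likewise, $-\phi'(2)=1-1+\frac13-\frac1{18}+\frac1{180}-\cdots$ lies between $0$ and $\frac{17}{60}<\frac27$.

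The series satisfies $u\phi''+\phi'+\phi=0$, whence $\big(\phi^2+u(\phi')^2\big)'=-(\phi')^2\leq0$. So for $u\geq2$,
\[
\phi(u)^2\leq\phi(2)^2+2\phi'(2)^2\leq\frac4{81}+\frac8{49}<\frac29.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:D}]
Recall the Taylor series $\log\Gamma(1-x)=\gamma x+\sum_{k\geq2}\zeta(k)x^k/k$ for $|x|<1$, where $\gamma=0.577\ldots$ is Euler's constant. Since $\log2-\gamma=0.115\ldots>\frac19$, formula \eqref{eq:D} gives
\[
D-1\geq\log D=(\log2-\gamma)q+\sum_{k\geq2}(2^k-3)\frac{\zeta(k)}kq^k\geq\frac q9+\frac{q^2}2.
\]
Finally, as $q<\frac12$,
\[
\Big(\frac32-q\Big)\Big(\frac q9+\frac{q^2}2\Big)=\frac q6+\Big(\frac{23}{36}-\frac q2\Big)q^2>\frac{q+q^2}6.\qedhere
\]
\end{proof}

\section{A comment on \cite{RTW} and related work}\label{sec:comment}

After the substitutions $v=t^2/2$ and $s=2r$, Lemma \ref{lm:integral} is the strict form of \cite[Lemma 2]{RTW}. The reduction to it is the one used there, and \eqref{eq:fourier} stems from a standard Fourier formula for negative moments (see \cite{CST}). The proof of that lemma in \cite{RTW} treats $s\geq3$ by expansions and a decay bound for $J_0$. It treats $s=3$ by Riemann sums with $1100$ terms and a table of tangent-line estimates, and it interpolates for $2<s<3$. Inequality \eqref{eq:key} replaces all of this, for all $s$ and $p$ at once.

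We have not seen \eqref{eq:key} elsewhere, but it has clear predecessors. Comparison with a Gaussian goes back to \cite{Ball, Haa}. Subtracting a multiple of the integrand at a known exponent, in order to control a sign, is the device behind the distribution function lemma of Nazarov and Podkorytov \cite{NP}; see also \cite{MR}. Their method requires counting the crossings of two distribution functions, and hence information about every lobe of the oscillating function. We use only a common bound on the heights of the side lobes. This is enough because of the gap $D-1$, where $D$ is the ratio of $\E|(\xi_1+\xi_2)/\sqrt2|^{-2q}$ to $\E|Z|^{-2q}$. The quantity $D$ and the inequality $D>1$ appear in \cite[Lemma 11]{RTW}. The monotone quantity in the proof of Lemma \ref{lm:f} is the classical one of Sonin \cite[Section 7.31]{Sze}.

Estimate \eqref{eq:large} is the analogue of Ball's projection argument \cite{Ball}, whose probabilistic form is presented in \cite{TT}. The series for $m$ appears in \cite{Ko, CST} and supplies the base case of the induction in \cite{RTW}. For negative exponents it already settles Step II, so the induction can be dropped. This does not affect the use of that induction in \cite{RTW} for positive exponents.

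\end{document}
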